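\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,bm}
\usepackage[margin=24mm,a4paper]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\dD}{\mathrm d}
\newcommand{\bx}{{\bm x}}
\newcommand{\bu}{{\bm u}}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\scC}{\mathscr C}
\newcommand{\Emac}{\mathcal E_{\mathrm{mac}}}
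\newcommand{\Emes}{\mathcal E_{\mathrm{mes}}}

\title[Gaussian concentration in FitzHugh-Nagumo networks]
{Gaussian concentration in FitzHugh-Nagumo networks:\\
a short proof by variation of constants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study a mean-field FitzHugh-Nagumo network whose local interactions have
strength $1/\eps$. Blaustein and Filbet showed that the voltage concentrates
with a Gaussian profile around the solution of a nonlocal reaction-diffusion
system, with an error of order $\eps$ in the quadratic Wasserstein distance.
We give a short proof of their full estimate, under slightly weaker
assumptions.

The proof uses one Lyapunov inequality, which controls both the moments and
the macroscopic closure error, and the variation of constants formula for a
triangular $2\times2$ system.
\end{abstract}

\maketitle

\noindent\textit{Keywords:} FitzHugh-Nagumo system; Wasserstein distance;
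Ornstein-Uhlenbeck process.

\noindent\textit{2020MSC:} 35Q92; 35K57; 35Q84; 60H10.

\section{Introduction}\label{sec:1}

\subsection{Physical model and motivations}
In the FitzHugh-Nagumo model \cite{FitzHugh,Nagumo}, the state of a neuron is
a pair $\bu=(v,w)\in\R^2$ made of a voltage and an adaptation variable. The
voltage is subject to noise and to a confining drift $N$, for instance
$N(v)=v-v^3$. The adaptation variable is driven by
\[
A(v,w)=av-bw+c,\qquad a,c\in\R,\quad b>0.
\]
We consider a large population of such neurons, spread over a compact set
$K\subset\R^d$ with density $\rho_0^\eps$. They interact at long range through
a kernel $\Psi:K\times K\to\R$, and locally with strength $1/\eps$. The law
$\mu^\eps_{t,\bx}$ of a neuron located at $\bx$ then solves
\begin{equation}\label{kinetic}
\partial_t\mu^\eps
+\partial_v\big[\big(G^\eps-\lambda\,(v-\cV^\eps)\big)\mu^\eps\big]
+\partial_w\big[A\,\mu^\eps\big]=\partial_v^2\mu^\eps,
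\qquad \lambda:=\frac{\rho_0^\eps(\bx)}{\eps}.
\end{equation}
Here $\cU^\eps=(\cV^\eps,\cW^\eps)=\int\bu\,\dD\mu^\eps_{t,\bx}$ is the local
mean, and
\[
G^\eps(t,\bx,\bu)=N(v)-w
-\int_K\Psi(\bx,\bx')\big(v-\cV^\eps(t,\bx')\big)\rho_0^\eps(\bx')\,\dD\bx'
\]
is the non-stiff part of the voltage drift.

The behavior of $\mu^\eps$ as $\eps\to0$ is described by the main theorem of
Blaustein and Filbet \cite[Theorem 2.7]{BF}. Our aim is to give a simpler
proof of that theorem.

\subsection{Formal derivation}
The stiff term in \eqref{kinetic} does not act on the mean, so that
\begin{equation}\label{means}
\partial_t\cV^\eps=N(\cV^\eps)-\cW^\eps-\cL_{\rho_0^\eps}[\cV^\eps]
+\cE(\mu^\eps),
\qquad
\partial_t\cW^\eps=A(\cV^\eps,\cW^\eps),
\end{equation}
where the nonlocal operator and the closure error are
\[
\cL_\rho[V](\bx)=\int_K\Psi(\bx,\bx')\big(V(\bx)-V(\bx')\big)
\rho(\bx')\,\dD\bx',
\qquad
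\cE(\mu^\eps)=\int_{\R^2}N(v)\,\dD\mu^\eps-N(\cV^\eps).
\]
For small $\eps$ the voltage is pinned to its mean, and $\cE(\mu^\eps)$ should
vanish. If $\rho_0^\eps\to\rho_0$, this leads to the following system for the
mean voltage and the law $\bar\mu$ of the adaptation variable:
\begin{equation}\label{macro}
\left\{
\begin{aligned}
&\partial_t\cV=N(\cV)-\cW-\cL_{\rho_0}[\cV],
\qquad \cW=\int_\R w\,\dD\bar\mu_{t,\bx}(w),\\
&\partial_t\bar\mu+\partial_w\big[A(\cV,w)\,\bar\mu\big]=0 .
\end{aligned}
\right.
\end{equation}
Write $\cU=(\cV,\cW)$, and let $\cM_{\kappa,V}$ be the Gaussian law on $\R$
with mean $V$ and variance $1/\kappa$. Balancing the stiff term against the
diffusion suggests that
$\mu^\eps\approx\cM_{\rho_0/\eps,\cV}\otimes\bar\mu$. The theorem of \cite{BF}
says that the error is of order $\eps$, although the Gaussian has width
$\sqrt\eps$.

\subsection{Introduction of centered variables}
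The rate $\eps$ can be read from the centered variables $X=v-\cV^\eps$ and
$Y=w-\cW^\eps$, without rescaling. Along the trajectory of a neuron, they
satisfy
\begin{equation}\label{centered}
\dD\begin{pmatrix}X_t\\Y_t\end{pmatrix}
=J\begin{pmatrix}X_t\\Y_t\end{pmatrix}\dD t
+\begin{pmatrix}1\\0\end{pmatrix}\big(F_t\,\dD t+\sqrt2\,\dD B_t\big),
\qquad
J=\begin{pmatrix}-\lambda&0\\a&-b\end{pmatrix},
\end{equation}
where $B$ is a Brownian motion and $F=G^\eps-\E\,G^\eps$. For $\lambda\ne b$,
\begin{equation}\label{expJ}
e^{tJ}=\begin{pmatrix}e^{-\lambda t}&0\\k(t)&e^{-bt}\end{pmatrix},
\qquad
k(t)=a\,\frac{e^{-bt}-e^{-\lambda t}}{\lambda-b}.
\end{equation}
All the nonlinear and nonlocal terms are contained in $F$. They act through
the first column of $e^{tJ}$, whose integral in time is $O(\eps)$, so a bound
on $F$ in $L^2$ is enough to discard them. Moreover, the noise and the initial
voltage reach $Y$ only through $k$, which is itself $O(\eps)$.

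Let us place this argument in the literature. The strong interaction limit was
studied without noise by Crevat, Faye and Filbet \cite{CFF}, and without
spatial structure by Qui\~ninao and Touboul \cite{QT}. The proof in \cite{BF}
couples the rescaled solution with its limit through a degenerate
Fokker-Planck equation on $\R^4$. As noted there, this amounts to the
classical coupling by a common Brownian motion (see \cite{Sznitman}), which we
also use. Convergence of the profile in strong norms was obtained afterwards,
under additional assumptions, in \cite{Blaustein,BB}.

Several of our ingredients have precedents. Keeping the dissipation of the
stiff term in the moment inequality, in order to control the closure error,
goes back to \cite{CFF}. Lu\c con and Poquet \cite{LP} compare the centered
process of a homogeneous FitzHugh-Nagumo model with a triangular
Ornstein-Uhlenbeck system, in the different regime where the intrinsic
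dynamics is slow. The splitting of the error into three terms and the Gronwall
argument for the means follow \cite{BF}. Our contribution is to observe that
\eqref{expJ} and a single Lyapunov inequality, closed by a supremum over
$\bx$, replace the remaining estimates of \cite{BF}.

Section \ref{sec:2} gives the assumptions and the statement. The Lyapunov
inequality is proved in Section \ref{sec:3}, and the theorem in Section
\ref{sec:4}.

\section{Mathematical setting \& main results}\label{sec:2}

\subsection{Mathematical setting}
We assume that $N\in\scC^2(\R)$ and that, for some $p\ge2$,
\begin{equation}\label{hyp:N}
\lim_{|v|\to\infty}\frac{N(v)}{v}=-\infty,
\qquad
\sup_{v\in\R}\frac{|N(v)|}{1+|v|^p}<\infty .
\end{equation}
The kernel need not be symmetric or have a sign. We only require
\begin{equation}\label{hyp:Psi}
\sup_{\bx\in K}\int_K|\Psi(\bx,\bx')|\,\dD\bx'<\infty .
\end{equation}
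The densities $\rho_0^\eps$ and $\rho_0$ are continuous on $K$, and there are
constants $m_*,m_p>0$, independent of $\eps$, such that
\begin{equation}\label{hyp:data}
m_*\le\rho_0^\eps,\ \rho_0\le\frac1{m_*},
\qquad
\sup_{\bx\in K}\int_{\R^2}|\bu|^{2p}\,\dD\mu^\eps_{0,\bx}\le m_p .
\end{equation}

\begin{definition}\label{def:sol}
A solution to \eqref{kinetic} is a family of probability densities
$\mu^\eps\in\scC^0(\R^+\times K,L^1(\R^2))$ which satisfies \eqref{kinetic} in
the sense of distributions for each $\bx$, and such that
\begin{equation}\label{finite}
\sup_{[0,T]\times K}\int_{\R^2}|\bu|^q\,\dD\mu^\eps_{t,\bx}<\infty
\qquad\text{for all }T,q>0 .
\end{equation}
A solution to \eqref{macro} consists of $\cV\in\scC^0(\R^+\times K)$ and of
probability densities $\bar\mu\in\scC^0(\R^+\times K,L^1(\R))$ with finite
mean. For each $\bx$, they satisfy the first equation in integrated form and
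the second in the sense of distributions.
\end{definition}

The solutions considered in \cite[Theorem 2.7]{BF} are of this kind, since
they are taken in the class where $\int e^{|\bu|^2/2}\dD\mu^\eps_{t,\bx}$ is
bounded on each $[0,T]\times K$. Condition \eqref{finite} is only qualitative:
the suprema may depend on $\eps$, and they enter none of our constants.

Let $\bar\nu^\eps_{0,\bx}$ be the law of $w-\cW^\eps(0,\bx)$ under
$\mu^\eps_{0,\bx}$, and $\bar\nu_{t,\bx}$ the law of $w-\cW(t,\bx)$ under
$\bar\mu_{t,\bx}$. Solving the transport equation in \eqref{macro} along its
affine characteristics gives
\begin{equation}\label{transport}
\partial_t\cW=A(\cV,\cW),
\qquad
\bar\nu_{t,\bx}=\big(y\mapsto e^{-bt}y\big)_\#\,\bar\nu_{0,\bx}.
\end{equation}
It follows that $\cU$ is bounded on each $[0,T]\times K$. Indeed,
$\cW-e^{-bt}\cW_0$ is bounded there by \eqref{transport}, and
$\int_0^T\cW\,\dD t$ is bounded on $K$ by the equation for $\cV$, so $\cW_0$
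is bounded too.

Besides basic It\^o calculus, we use one general result, which represents a
solution of a Fokker-Planck equation as the law of a diffusion. It is due to
Figalli \cite{Figalli} for bounded coefficients, and to Trevisan in the form
below.

\begin{theorem}[Superposition principle, {\cite[Theorem 2.5]{Trevisan}}]
\label{th:sp}
Let $\beta=(\beta_1,\beta_2):[0,T]\times\R^2\to\R^2$ be Borel. Let
$(\mu_t)_{t\in[0,T]}$ be a narrowly continuous curve of probability measures
such that $\int_0^T\!\int|\beta|\,\dD\mu_t\,\dD t<\infty$ and
$\partial_t\mu+\mathrm{div}_\bu(\beta\mu)=\partial_v^2\mu$ in the sense of
distributions. Then some filtered probability space carries a Brownian motion
$B$ and a continuous adapted process $(v_t,w_t)$, with law $\mu_t$ for every
$t\in[0,T]$, such that
\[
\dD v_t=\beta_1(t,v_t,w_t)\,\dD t+\sqrt2\,\dD B_t,
\qquad
\dD w_t=\beta_2(t,v_t,w_t)\,\dD t .
\]
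\end{theorem}

In \cite{Trevisan} the conclusion is stated as a martingale problem; the
formulation above is equivalent by \cite[Chapter 5, Proposition 4.6]{KS}.
Since $B$ is a Brownian motion for the given filtration, it is independent of
$(v_0,w_0)$.

\subsection{Main results}
We write $\|\cdot\|_\infty$ for the supremum over $K$ and $\|\cdot\|_2$ for
the $L^2$ norm of a random variable. The Wasserstein distance $W_2(\mu,\nu)$
is the infimum of $\|\xi-\zeta\|_2$ over random variables $\xi$ and $\zeta$
with laws $\mu$ and $\nu$.

\begin{theorem}\label{th:main}
Assume \eqref{hyp:N}--\eqref{hyp:data}. Let $\mu^\eps$ and $(\cV,\bar\mu)$
solve \eqref{kinetic} and \eqref{macro} in the sense of Definition
\ref{def:sol}, and set
\[
\Emac=\|\cU_0-\cU_0^\eps\|_\infty+\|\rho_0-\rho_0^\eps\|_\infty,
\qquad
\Emes=\sup_{\bx\in K}W_2\big(\bar\nu^\eps_{0,\bx},\bar\nu_{0,\bx}\big).
\]
There is a constant $C$, depending only on $N$, $p$, $A$, $\Psi$, $m_*$, $m_p$
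and $\|\cU_0\|_\infty$, such that for all
$0<\eps\le\eps_0:=\min(1,m_*/(2b))$ and all $(t,\bx)\in\R^+\times K$,
\begin{multline}\label{main}
W_2\Big(\mu^\eps_{t,\bx},\,
\cM_{\rho_0(\bx)/\eps,\,\cV(t,\bx)}\otimes\bar\mu_{t,\bx}\Big)\\
\le C\Big(\min\big(e^{Ct}(\Emac+\eps),1\big)
+\Emes\,e^{-bt}+e^{-\rho_0^\eps(\bx)t/\eps}\Big).
\end{multline}
If moreover $\Emac+\Emes\le C_0\,\eps$, then, with $C$ depending also on
$C_0$,
\begin{equation}\label{main2}
W_2\Big(\mu^\eps_{t,\bx},\,
\cM_{\rho_0(\bx)/\eps,\,\cV(t,\bx)}\otimes\bar\mu_{t,\bx}\Big)
\le C\Big(\min\big(e^{Ct}\eps,1\big)+e^{-\rho_0^\eps(\bx)t/\eps}\Big).
\end{equation}
\end{theorem}

\begin{remark}
These are the two conclusions of \cite[Theorem 2.7]{BF}. As there, the initial
voltage is not assumed to be concentrated. The hypotheses of \cite{BF} imply
\eqref{hyp:N}--\eqref{hyp:data}. They also include uniform bounds on
$\|\Psi(\bx,\cdot)\|_{L^r}$ for some $r>1$, on $\|\Psi(\cdot,\bx')\|_{L^1}$,
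and on a spatially averaged initial moment of order $2pr'$, where
$1/r+1/r'=1$. We do not need these three bounds.
\end{remark}

The proof is shorter than that of \cite{BF} in two places (we use the
numbering of the arXiv version).
\begin{itemize}
\item The a priori analysis in \cite[Propositions 3.1, 3.3 and 3.5]{BF}
estimates, in turn, spatially averaged moments, pointwise moments, a family of
relative energies and the closure error. Here the single inequality
\eqref{lyap} suffices.
\item The profile estimate \cite[Proposition 4.3]{BF} combines differential
inequalities for three functionals of the coupling with the construction of a
supersolution. Here it is read off from \eqref{expJ}.
\end{itemize}
Neither saving comes from Theorem \ref{th:sp}, which contains no estimate. It
only takes the place of the existence theory for the coupled equation in
\cite[Appendix B]{BF}. No result of \cite{BF} is used below.

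\section{A priori estimates}\label{sec:3}

From now on the assumptions of Theorem \ref{th:main} are in force, and $C$
denotes constants with the dependence stated there. In particular, $C$ does
not depend on $\eps$, $t$, $\bx$ or the time horizon $T$.

Fix $\bx\in K$ and $T>0$. By Definition \ref{def:sol}, $\cV^\eps$ is
continuous, so the drift in \eqref{kinetic} is continuous on $[0,T]\times\R^2$
and grows at most polynomially in $\bu$. By \eqref{finite}, Theorem
\ref{th:sp} applies. It gives a process $(v_t,w_t)$ with law
$\mu^\eps_{t,\bx}$ such that
\begin{equation}\label{sde}
\dD v_t=\big(G_t-\lambda\,(v_t-\cV^\eps)\big)\dD t+\sqrt2\,\dD B_t,
\qquad
\dD w_t=A(v_t,w_t)\,\dD t,
\end{equation}
where $G_t=G^\eps(t,\bx,v_t,w_t)$. Taking expectations gives
$\partial_t\cV^\eps=\E\,G_t$ and $\partial_t\cW^\eps=A(\cV^\eps,\cW^\eps)$,
which is \eqref{means}. Subtracting these from \eqref{sde} gives
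\eqref{centered}, with $F_t=G_t-\E\,G_t$.

Consider the even convex function $\phi(z)=z^2+|z|^{2p}$, and define
\[
M(t,\bx)=\int_{\R^2}\big(\phi(v)+\phi(w)\big)\,\dD\mu^\eps_{t,\bx},
\qquad
D(t,\bx)=\int_{\R^2}\big(\phi'(v)-\phi'(\cV^\eps)\big)(v-\cV^\eps)\,
\dD\mu^\eps_{t,\bx}\ \ge0 .
\]
We have $2\phi(z)\le z\phi'(z)\le2p\,\phi(z)$ and $2\le\phi''\le C(1+\phi)$.
Young's inequality, applied to each of the two terms of $\phi'$, gives for
every $\eta>0$
\begin{equation}\label{young}
|\phi'(z)\,y|\le C_\eta\,\phi(z)+\eta\,\phi(y)
\qquad\text{and}\qquad
|\phi'(z)\,y|\le\eta\,\phi(z)+C_\eta\,\phi(y).
\end{equation}

\begin{proposition}[Moments and dissipation]\label{prop:lyap}
For all $\eps>0$ and $(t,\bx)\in\R^+\times K$,
\[
M(t,\bx)+|\cU^\eps(t,\bx)|+|\cU(t,\bx)|\le C,
\qquad
\int_0^tD(s,\bx)\,\dD s\le C\eps\,(1+t).
\]
\end{proposition}

\begin{proof}
Let $S$ and $\bar V$ be the suprema of $M$ and $|\cV^\eps|$ over
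$[0,T]\times K$. They are finite by \eqref{finite}, and $\phi(\bar V)\le S$ by
Jensen's inequality. Apply It\^o's formula to $\phi(v_t)+\phi(w_t)$. The
stochastic integral has mean zero by \eqref{finite}, and
$\E[\phi'(v_t)(v_t-\cV^\eps)]=D$ because $v_t-\cV^\eps$ has mean zero. Hence
\[
\partial_tM+\lambda D=\int_{\R^2}Q\,\dD\mu^\eps_{t,\bx},
\qquad
Q=\phi'(v)\,G^\eps+\phi''(v)+\phi'(w)\,(av-bw+c).
\]
By \eqref{hyp:Psi} and \eqref{hyp:data},
$|G^\eps-N(v)|\le|w|+C(|v|+\bar V)$. The two inequalities in \eqref{young}
therefore give, respectively,
\begin{align*}
\phi'(v)\,G^\eps+\phi''(v)
&\le\phi'(v)N(v)+C\big(1+\phi(v)\big)+\tfrac b2\,\phi(w)+\tfrac b2\,S,\\
\phi'(w)\,(av-bw+c)
&\le-2b\,\phi(w)+\tfrac b2\,\phi(w)+C\big(1+\phi(v)\big).
\end{align*}
By \eqref{hyp:N}, $\phi'(v)N(v)/\phi(v)\to-\infty$ as $|v|\to\infty$, so
$\phi'N+\kappa\phi$ is bounded above for every constant $\kappa$. Thus
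$Q\le C-b\,(\phi(v)+\phi(w))+\frac b2S$, and
\begin{equation}\label{lyap}
\partial_tM+bM+\lambda D\le C+\tfrac b2\,S
\qquad\text{on }[0,T]\times K .
\end{equation}

First drop $\lambda D\ge0$. Since $M(0,\bx)\le C$ by \eqref{hyp:data},
Gronwall's lemma gives $M\le C+S/2$ on $[0,T]\times K$. Taking the supremum,
we obtain $S\le2C$ for every $T$. This bounds $M$, and hence $\cU^\eps$. Next
integrate \eqref{lyap} over $[0,t]$. Since $M\ge0$ and $\lambda\ge m_*/\eps$,
we obtain the bound on $\int_0^tD$.

Finally, by \eqref{macro} and \eqref{transport}, $\cU$ solves \eqref{sde}
without the noise and the stiff term, and with $(\rho_0,\cV)$ in place of
$(\rho_0^\eps,\cV^\eps)$. It is also bounded on $[0,T]\times K$. The same
computation, without the terms $\phi''$ and $\lambda D$, thus applies to
$\phi(\cV)+\phi(\cW)$ in place of $M$, and gives $|\cU|\le C$.
\end{proof}

\begin{corollary}[Closure error]\label{cor:error}
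For all $\eps>0$ and $(t,\bx)\in\R^+\times K$,
\[
\int_0^t\big|\cE(\mu^\eps_{s,\bx})\big|\,\dD s\le C\eps\,(1+t).
\]
\end{corollary}

\begin{proof}
Let $R\ge1$ be a uniform bound for $|\cV^\eps|$. We claim that for $|V|\le R$
and $v\in\R$,
\[
\big|N(v)-N(V)-N'(V)(v-V)\big|\le C\,\big(\phi'(v)-\phi'(V)\big)(v-V).
\]
For $|v|\le2R$, this follows from Taylor's formula and $\phi''\ge2$. For
$|v|>2R$, we have $|V|\le|v|/2$ and so $|\phi'(V)|\le|\phi'(v)|/2$. Hence
$(\phi'(v)-\phi'(V))(v-V)\ge v\phi'(v)/4\ge\phi(v)/2$, while the left-hand
side is at most $C|v|^p\le C\phi(v)$. This proves the claim.

Take $V=\cV^\eps$ and integrate against $\mu^\eps$. The linear term has mean
zero, so $|\cE(\mu^\eps)|\le CD$. Proposition \ref{prop:lyap} concludes the
proof.
\end{proof}

\section{Proof of Theorem \ref{th:main}}\label{sec:4}

Fix $(t,\bx)\in\R^+\times K$ and $\eps\le\eps_0$, so that $\lambda\ge2b$.
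Consider the process \eqref{sde} on $[0,T]$ for some $T>t$, its centered
version $(X,Y)$, and
\[
Z_t=\sqrt2\int_0^te^{-\lambda(t-s)}\,\dD B_s .
\]
The measure $\mu^\eps_{t,\bx}$ is the law of $(X_t,Y_t)$ translated by
$\cU^\eps$. The measure $\cM_{\rho_0/\eps,\cV}\otimes\bar\mu_{t,\bx}$ is
$\cM_{\rho_0/\eps,0}\otimes\bar\nu_{t,\bx}$ translated by $\cU$. By the
triangle inequality, the left-hand side of \eqref{main} is at most
$\cD_1+\cD_2+\cD_3$, where
\[
\left\{
\begin{aligned}
\cD_1&=\|X_t-Z_t\|_2+\|Y_t-e^{-bt}Y_0\|_2,\\
\cD_2&=|\cU^\eps(t,\bx)-\cU(t,\bx)|,\\
\cD_3&=W_2\big(\mathrm{Law}(Z_t,e^{-bt}Y_0),\
\cM_{\rho_0/\eps,0}\otimes\bar\nu_{t,\bx}\big).
\end{aligned}
\right.
\]

\subsection*{Estimate for $\cD_1$}
By \eqref{expJ}, variation of constants in \eqref{centered} reads
\begin{align*}
X_t-Z_t&=e^{-\lambda t}X_0+\int_0^te^{-\lambda(t-s)}F_s\,\dD s,\\
Y_t-e^{-bt}Y_0&=k(t)\,X_0+\int_0^tk(t-s)\,F_s\,\dD s
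+\sqrt2\int_0^tk(t-s)\,\dD B_s .
\end{align*}
Since $\cV^\eps$ is bounded, $|G^\eps|\le C(1+|v|^p+|w|)$. Proposition
\ref{prop:lyap} then gives $\|F_s\|_2\le\|G_s\|_2\le C$ and $\|X_0\|_2\le C$.
By Minkowski's inequality and It\^o's isometry,
\[
\cD_1\le C\big(e^{-\lambda t}+|k(t)|\big)
+C\int_0^\infty\big(e^{-\lambda s}+|k(s)|\big)\,\dD s
+\Big(2\int_0^\infty k(s)^2\,\dD s\Big)^{1/2}.
\]
As $\lambda\ge2b$, we have $|k(s)|\le2|a|\,e^{-bs}/\lambda$. Together with
$1/\lambda\le\eps/m_*$, this yields
\begin{equation}\label{D1}
\cD_1\le C\big(e^{-\lambda t}+\eps\big).
\end{equation}

\subsection*{Estimate for $\cD_2$}
Let $\Delta(t)=\sup_{[0,t]\times K}|\cU^\eps-\cU|$. By Proposition
\ref{prop:lyap}, $\Delta\le C$, and $\cV^\eps$ and $\cV$ stay in a fixed
interval, on which $N$ is Lipschitz. By \eqref{hyp:Psi} and \eqref{hyp:data},
we also have at each time $s$
\[
\big|\cL_{\rho_0^\eps}[\cV^\eps]-\cL_{\rho_0}[\cV]\big|
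\le\big|\cL_{\rho_0^\eps}[\cV^\eps-\cV]\big|
+\big|\cL_{\rho_0^\eps-\rho_0}[\cV]\big|
\le C\big(\Delta(s)+\Emac\big).
\]
Subtract the equations for $\cV$ and $\cW$ from \eqref{means}, integrate in
time and use Corollary \ref{cor:error}. This gives, for every $t\ge0$,
\[
\Delta(t)\le C(1+t)(\Emac+\eps)+C\int_0^t\Delta(s)\,\dD s .
\]
By Gronwall's lemma and the bound $\Delta\le C$,
\begin{equation}\label{D2}
\cD_2\le C\min\big(e^{Ct}(\Emac+\eps),\,1\big).
\end{equation}

\subsection*{Estimate for $\cD_3$}
The variable $Z_t$ is a centered Gaussian with variance
$(1-e^{-2\lambda t})/\lambda$. It is independent of $Y_0$, whose law is
$\bar\nu^\eps_{0,\bx}$. Both measures in $\cD_3$ are therefore products, and
we may couple their factors separately. The distance between two centered
Gaussians on $\R$ is at most the difference of their standard deviations. For
the second factors we use \eqref{transport}. Since $0\le1-\sqrt{1-z}\le z$ on
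$[0,1]$, we obtain
\begin{equation}\label{D3}
\begin{aligned}
\cD_3&\le
\bigg|\sqrt{\frac{1-e^{-2\lambda t}}{\lambda}}
-\sqrt{\frac{\eps}{\rho_0}}\,\bigg|
+e^{-bt}\,W_2\big(\bar\nu^\eps_{0,\bx},\bar\nu_{0,\bx}\big)\\
&\le\frac{e^{-2\lambda t}}{\sqrt\lambda}
+\sqrt\eps\,\big|(\rho_0^\eps)^{-1/2}-\rho_0^{-1/2}\big|+\Emes\,e^{-bt}\\
&\le Ce^{-\lambda t}+C\min(\Emac,1)+\Emes\,e^{-bt},
\end{aligned}
\end{equation}
where the last step uses \eqref{hyp:data} and $\eps\le1$.

\medskip
Both $\eps$ and $\min(\Emac,1)$ are at most $\min(e^{Ct}(\Emac+\eps),1)$.
Adding \eqref{D1}, \eqref{D2} and \eqref{D3} thus gives \eqref{main}. If
$\Emac+\Emes\le C_0\,\eps$, the first two terms in the parentheses on the
right of \eqref{main} are each at most $(1+C_0)\min(e^{Ct}\eps,1)$, which
gives \eqref{main2}. \qed

\section{Conclusion \& Perspectives}

The rate $\eps$ has two separate sources. For the means, it comes from the
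dissipation in \eqref{lyap}, which dominates the closure error. For the
profile, it comes from the first column of $e^{tJ}$, and the only information
needed on the nonlinear drift is a bound in $L^2$.

As in \cite{BF}, the factor $e^{Ct}$ appears only in the comparison of the
means, and removing it is a question about the stability of \eqref{macro}. Our
argument compares trajectories and gives no control on densities. It would be
interesting to know whether \eqref{expJ} can also shorten the proofs of strong
convergence in \cite{Blaustein,BB}.

\end{document}
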